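\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\In}{\mathrm{I}}
\newcommand{\Out}{\mathrm{O}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{Short Proofs of the Tightness of the Refined Singleton Bound for Coherent Network Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Yeung and Ngai proved that the refined Singleton bound for coherent network error correction is tight, both when the local encoding kernels are given and when the codebook is given. We give short, self-contained proofs of the two theorems, with the original field sizes. The first follows from one union bound for a random generator matrix. The second follows from writing its inductive hypothesis as a lower bound on a single Hamming weight. We also show that the two design methods are instances of one fact: the codebook and the kernels can both be given, up to one scalar for each edge leaving the source node.
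\end{abstract}

\begin{IEEEkeywords}
Network error correction, network coding, Singleton bound, random coding, Reed--Solomon codes.
\end{IEEEkeywords}

\section{Introduction}

In network coding, the nodes of a network combine the symbols they receive before passing them on. Ahlswede \emph{et al.} \cite{flow} showed that this allows a source to multicast at the max-flow rate over error-free links, and Li, Yeung and Cai \cite{linear} showed that linear operations are enough. Koetter and M\'edard \cite{alg} expressed the problem through transfer matrices, and Jaggi \emph{et al.} \cite{poly} constructed optimal codes one edge at a time.

\subsection{Network Error Correction}

Cai and Yeung \cite{nec} carried the classical coding bounds over to networks whose links may be corrupted. Zhang \cite{zhang} and Yang, Yeung and Ngai \cite{yyn} refined the Singleton bound so that each sink node has a bound of its own.

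The main theorem of \cite{yyn}, Theorem~10 there, says that for \emph{any} given local encoding kernels over a large enough field, one codebook attains the refined bound at all the sink nodes. Its proof estimates the size of a ball in the network distance, selects a basis greedily outside translates of such balls, and verifies the distance by induction. A companion result, \cite[Theorem~12]{yyn}, finds kernels for a given codebook. Its proof uses a block-matrix recursion, a case analysis and four lemmas.

Other proofs of tightness design the codebook and the kernels together. Zhang's \cite{zhang} is algebraic. Those of Matsumoto \cite{matsumoto} and of Guang, Fu and Zhang \cite{gfz} maintain a system of edge-disjoint paths for every sink node and every error pattern. Smaller field sizes were obtained by Guang and Yeung \cite{gy} through graph theory and, for special networks, by Zhou and Fu \cite{zf}. Silva and Kschischang \cite{sk} attain the Singleton bound with rank-metric codes. They send packets of several field elements and keep the kernels in the base field, so their argument does not cover arbitrary kernels over the field of transmitted symbols.

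\subsection{Paper Outline}

Section~\ref{sec:problem} states the problem and the bound. Section~\ref{sec:tight} proves the main theorem of \cite{yyn} by one union bound, with no lemma and no induction. Random generator matrices are the classical route to the Varshamov bound. Wang and Jaggi \cite{wj} use them for another model of network errors, and Gruica and Ravagnani \cite{gr} count the common complements of a family of subspaces by a related union bound. It is also remarked in \cite{yyn} that the greedy construction can be randomized over a much larger field. The point here is that a single random choice replaces the whole construction, over the same field.

Section~\ref{sec:second} proves the companion theorem, including its feasible condition. We keep the edge-by-edge order and the invariant of \cite{yyn}, which extend those of \cite{poly}. Once the invariant is written as a Hamming weight, the recursion and the lemmas give way to a version of the classical fact that a word of minimum weight is determined by its support up to a scalar.

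Section~\ref{sec:both}, on which nothing else depends, obtains both design methods from one argument. It uses the polynomial method of \cite{alg,ho}. Rescaling coordinates to make a code meet a subspace trivially is an idea known from the study of complementary dual codes \cite{lcd}.

\section{Network Error-Correcting Problem}
\label{sec:problem}

\subsection{Problem Formulation}

We use the model of \cite{yyn}. The field $\F$ has $q$ elements, and $w_H$ denotes Hamming weight. The network is a directed acyclic graph, possibly with parallel edges. It has an edge set $\E$, a source node $s$ without incoming edges, and a nonempty set $\T$ of sink nodes. The edges entering and leaving a node $a$ form the sets $\In(a)$ and $\Out(a)$, and $n_s=|\Out(s)|$.

The \emph{local encoding kernels} are scalars $\beta_{e',e}$ with $e'\in\In(\tail(e))$. For an input $\bx\in\F^{\Out(s)}$ and an \emph{error vector} $\bz\in\F^{\E}$, edge $e$ outputs
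\[
y_e=\begin{cases}
x_e+z_e, & e\in\Out(s),\\
\sum_{e'\in\In(\tail(e))}\beta_{e',e}\,y_{e'}+z_e, & \text{otherwise.}
\end{cases}
\]
Sink node $t$ therefore receives
\[
(y_e:e\in\In(t))=\bx\bF_{s,t}+\bz\bF_t .
\]
Here $\bF_t$ consists of the columns $\In(t)$ of $(\mathbf I-\mathbf K)^{-1}$, where $\mathbf K$ is the nilpotent $\E\times\E$ matrix of kernels, and $\bF_{s,t}$ consists of the rows $\Out(s)$ of $\bF_t$.

A \emph{codebook} is a set $\C$ of at least two inputs, and it is \emph{linear} if it is a subspace. Its \emph{minimum distance} at $t$ is
\begin{equation}\label{eq:dmin}
d_{\min,t}=\min\{w_H(\bz):\ \bz\bF_t=(\bx_1-\bx_2)\bF_{s,t}\text{ for some }\bx_1\ne\bx_2\text{ in }\C\}.
\end{equation}
For a linear codebook, this is the least weight of an error vector that makes $t$ receive $\bzero$ when some nonzero codeword is sent. An error vector \emph{matches} a set $\rho\subset\E$ if it vanishes outside $\rho$.

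\subsection{Existing Results}

We recall the bound together with its short proof from \cite{yyn}.

\begin{theorem}[Refined Singleton bound]\label{thm:bound}
If $r_t=\rank(\bF_{s,t})$ and $d_{\min,t}>0$, then $|\C|\le q^{r_t-d_{\min,t}+1}$.
\end{theorem}

\begin{IEEEproof}
Take $r_t$ rows of $\bF_{s,t}$ that form a basis of its row space, and let $\phi(\bx)$ be the coordinate vector of $\bx\bF_{s,t}$ in this basis. These rows are also rows of $\bF_t$. Hence for distinct codewords, $\phi(\bx_1)-\phi(\bx_2)$ padded with zeros is one of the vectors $\bz$ in \eqref{eq:dmin}, and it has weight at least $d_{\min,t}$. So the $|\C|$ vectors $\phi(\bx)\in\F^{r_t}$ remain distinct when $d_{\min,t}-1$ coordinates are deleted.
\end{IEEEproof}

\section{Tightness of the Singleton Bound}
\label{sec:tight}

The following is \cite[Theorem~10]{yyn}, with the field size that is obtained in its proof.

\begin{theorem}\label{thm:main}
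Fix any local encoding kernels over $\F$, let $r_t=\rank(\bF_{s,t})$, and let $\omega$ be an integer with $0<\omega\le\min_t r_t$. If
\[
q>N:=\sum_{t\in\T}\binom{|\E|}{r_t-\omega},
\]
then some linear codebook of dimension $\omega$ has $d_{\min,t}=r_t-\omega+1$ at every sink node $t$.
\end{theorem}

\begin{IEEEproof}
Let $\bG$ be a uniformly random $\omega\times n_s$ matrix. Fix a sink node $t$, a set $\rho$ of $r_t-\omega$ edges, and a nonzero $\bu\in\F^\omega$. The vector $\bu\bG\bF_{s,t}$ is uniform on the $q^{r_t}$ vectors of the row space of $\bF_{s,t}$, while only $q^{r_t-\omega}$ error vectors match $\rho$. Thus
\[
\Pr\{\bu\bG\bF_{s,t}=\bz\bF_t\text{ for some }\bz\text{ matching }\rho\}\le q^{-\omega}.
\]
There are $N$ pairs $(t,\rho)$, and proportional vectors $\bu$ give the same event. So the probability that any of these events occurs is at most
\[
N\cdot\frac{q^\omega-1}{q-1}\cdot q^{-\omega}<\frac{N}{q-1}\le 1 .
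\]
Take a $\bG$ for which none occurs. Then $\bu\bG\bF_{s,t}\ne\bz\bF_t$ whenever $\bu\ne\bzero$ and $w_H(\bz)\le r_t-\omega$. The case $\bz=\bzero$ shows that the row space of $\bG$ has dimension $\omega$. As a codebook it has $d_{\min,t}\ge r_t-\omega+1$ for all $t$, and Theorem~\ref{thm:bound} gives equality.
\end{IEEEproof}

\textbf{Remark:} The proof also shows that a random generator matrix succeeds with probability greater than $1-N/(q-1)$.

\section{Kernels for a Given Codebook}
\label{sec:second}

\subsection{The Feasible Condition as a Weight}

In this section the kernels are still to be chosen. For each sink node $t$, fix $r_t$ edge-disjoint paths from $s$ to $t$, and let $B_t\subset\Out(s)$ be the set of their first edges.

List the edges from upstream to downstream, starting with $\Out(s)$. For $0\le i\le|\E|-n_s$, let $\E^i$ be the set of the first $n_s+i$ edges. The outputs on $\E^i$ depend only on $\bx$, on the errors $\bz\in\F^{\E^i}$, and on the kernels of these edges. Each path of $t$ has a last edge in $\E^i$. Let $F_t^i(\bx,\bz)\in\F^{r_t}$ be the vector of outputs on these last edges.

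Given a linear codebook $\C$ and integers $d_t\ge1$, the \emph{feasible condition} of \cite{yyn} at stage $i$ requires that $F_t^i(\bx,-\bz)$ have a nonzero entry outside $\mathcal L$ whenever $t\in\T$, $\bzero\ne\bx\in\C$, and $\mathcal L\subset\{1,\dots,r_t\}$ satisfies $|\mathcal L|+w_H(\bz)\le d_t-1$. If it fails for some $\mathcal L$, it fails when $\mathcal L$ is the support of $F_t^i(\bx,-\bz)$. So, in terms of the concatenated word
\[
c_t^i(\bx,\bz)=\bigl(\bz,\ F_t^i(\bx,\bz)\bigr),
\]
which is linear in $(\bx,\bz)$, the feasible condition says exactly that
\begin{equation}\label{eq:feas}
w_H\bigl(c_t^i(\bx,\bz)\bigr)\ge d_t\quad\text{for all }t\in\T,\ \bzero\ne\bx\in\C,\ \bz\in\F^{\E^i}.
\end{equation}

\subsection{Existence of the Kernels}

The next result is \cite[Theorem~12]{yyn}. Its hypothesis on $\C$ is written there as $d^0_{\min,t}\ge d_t$.

\begin{theorem}\label{thm:second}
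Let $\C$ be a linear codebook such that, for every $t$, each nonzero codeword has at least $d_t$ nonzero entries in $B_t$. If
\[
q>N':=\sum_{t\in\T}\binom{r_t+|\E|-2}{d_t-1},
\]
then there are local encoding kernels for which \eqref{eq:feas} holds at every stage. In particular, $d_{\min,t}\ge d_t$ for all $t$.
\end{theorem}

\begin{IEEEproof}
Stage $0$ holds because $x_e\ne0$ forces one of $z_e$ and $x_e+z_e$ to be nonzero. Assume \eqref{eq:feas} at stage $i-1$, and choose the kernels of the next edge $e$ independently and uniformly at random. For $v=(\bx,\bz)\in\C\times\F^{\E^{i-1}}$, put $\sigma(v)=\sum_{e'}\beta_{e',e}\,y_{e'}(v)$, so that $e$ outputs $\sigma(v)+z_e$.

Fix $t$ and write $c=c_t^{i-1}$. If no path of $t$ uses $e$, the word $c(v)$ merely gains the entry $z_e$, and there is nothing to check. Otherwise let $p$ be the edge before $e$ on its path. The entry $y_p(v)$ of $c(v)$ is then replaced by the two entries $z_e$ and $\sigma(v)+z_e$. So the weight drops by at most one, and only if $y_p(v)\ne0$ and $\sigma(v)=0$. It is therefore enough that $\sigma(v)\ne0$ for every \emph{critical} $v$, meaning that
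\[
\bx\ne\bzero,\qquad w_H(c(v))=d_t,\qquad y_p(v)\ne0 .
\]
For critical $v$, the term $\beta_{p,e}\,y_p(v)$ makes $\sigma(v)$ uniform. So the event $\sigma(v)=0$ has probability $1/q$, and it is the same for proportional $v$.

A critical $v$ is determined up to a scalar by the support $S$ of $c(v)$. Indeed, let $v'$ be critical with the same support, and choose $\alpha$ so that $w=v-\alpha v'$ has $y_p(w)=0$. The support of $c(w)$ is a proper subset of $S$, so \eqref{eq:feas} forces $w=(\bzero,\bz')$. If $\bz'\ne\bzero$, subtracting a suitable multiple of $w$ from $v$ shrinks the support of $c(v)$ without changing $\bx$, contrary to \eqref{eq:feas}. Hence $w=0$.

The set $S$ consists of the position of $y_p$ and $d_t-1$ of the other $(n_s+i-1)+(r_t-1)\le r_t+|\E|-2$ positions. Summing over $S$ and $t$, stage $i$ fails with probability at most $N'/q<1$. So some choice of kernels for $e$ completes the induction.

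At the last stage, $F_t^i$ is part of what $t$ receives. If $t$ receives $\bzero$ for a nonzero codeword, then \eqref{eq:feas} gives $w_H(\bz)\ge d_t$.
\end{IEEEproof}

\textbf{Remark:} Let $r_t=\mathrm{maxflow}(s,t)\ge\omega$ and $q\ge n_s$. A nonzero word of a Reed--Solomon code of length $n_s$ and dimension $\omega$ has at most $\omega-1$ zeros, so this code satisfies the hypothesis with $d_t=r_t-\omega+1$. Since $\rank(\bF_{s,t})\le\mathrm{maxflow}(s,t)$, Theorems~\ref{thm:bound} and~\ref{thm:second} give $d_{\min,t}=\mathrm{maxflow}(s,t)-\omega+1$ for all $t$ when $q>N'$.

\section{One Argument for Both Design Methods}
\label{sec:both}

We now let both the kernels and the codebook be given. We use the standard fact that a nonzero polynomial over $\F$ of degree less than $q$ in each variable takes a nonzero value on some tuple of elements of $\F$.

\begin{theorem}\label{thm:both}
Fix any local encoding kernels and, for each $t$, a set $B_t\subset\Out(s)$ that indexes linearly independent rows of $\bF_{s,t}$. Let $\C$ be a linear codebook such that, for every $t$, each nonzero codeword has at least $d_t\ge1$ nonzero entries in $B_t$. If
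\begin{equation}\label{eq:small}
q>\sum_{t\in\T}\binom{|\E|}{d_t-1},
\end{equation}
then there is a diagonal matrix $\Lambda$ such that $\C\Lambda$ has the dimension of $\C$ and has $d_{\min,t}\ge d_t$ for all $t$.
\end{theorem}

\begin{IEEEproof}
Let the $\omega$ rows of $\bG$ be a basis of $\C$, and write $\Lambda=\mathrm{diag}(\lambda_e)$. Fix $t$ and a set $\rho$ of $d_t-1$ edges. Put $W=\{\bz\bF_t:\bz\text{ matches }\rho\}$, and let $\mathbf H$ be a matrix with left null space $W$. We need $\bG\Lambda\bF_{s,t}\mathbf H$ to have rank $\omega$ for all such $(t,\rho)$ at once.

Since $\dim W\le d_t-1$, we can discard at most $d_t-1$ edges of $B_t$ so that the rows of $\bF_{s,t}$ at the remaining ones are independent modulo $W$. No nonzero codeword vanishes on all the remaining edges. So setting $\lambda_e=1$ on them and $\lambda_e=0$ elsewhere gives rank $\omega$ for this $(t,\rho)$.

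Thus some $\omega\times\omega$ minor of $\bG\Lambda\bF_{s,t}\mathbf H$ is a nonzero polynomial in the $\lambda_e$. By the Cauchy--Binet formula it has degree at most one in each of them. By \eqref{eq:small}, the product of these minors over all $(t,\rho)$ has degree less than $q$ in each variable, so it is nonzero for some $\Lambda$.
\end{IEEEproof}

Putting $\Lambda$ into the codebook gives the first design method. Let $B_t$ index a row basis of $\bF_{s,t}$ and let $\C$ be a Reed--Solomon code. Then, for $q\ge n_s$, the codebook in Theorem~\ref{thm:main} can be taken to be a Reed--Solomon code with rescaled coordinates, zero multipliers being allowed. Putting $\Lambda$ into the kernels gives the second method.

\begin{corollary}
In the setting of Theorem~\ref{thm:second}, condition \eqref{eq:small} already guarantees kernels with $d_{\min,t}\ge d_t$ for all $t$.
\end{corollary}

\begin{IEEEproof}
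Consider the minor of $(\mathbf I-\mathbf K)^{-1}$ whose rows are the first edges and whose columns are the last edges of the paths of $t$. As $\det(\mathbf I-\mathbf K)=1$, Jacobi's identity makes it a minor of $\mathbf I-\mathbf K$ up to sign, so it has degree at most one in each kernel. It equals $\pm1$ when symbols are simply routed along these paths. Since $q>|\T|$, some kernels make all $|\T|$ of these minors nonzero, and Theorem~\ref{thm:both} then supplies $\Lambda$.

Now multiply $\beta_{e',e}$ by $\lambda_{e'}$ for each $e'\in\Out(s)$. Suppose that $\bzero\ne\bx\in\C$ and $\bz$ make $t$ receive $\bzero$ with the new kernels. Multiply the entries of $\bx$ and $\bz$ on $\Out(s)$ by the $\lambda_e$ and use the old kernels. This rescales the outputs on $\Out(s)$ and leaves all other outputs unchanged, so $t$ again receives $\bzero$. The input $\bx\Lambda$ is a nonzero word of $\C\Lambda$, and the error weight has not increased. Hence $w_H(\bz)\ge d_t$.
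\end{IEEEproof}

\textbf{Remark:} The sum in \eqref{eq:small} never exceeds $N'$. The corollary makes no claim about \eqref{eq:feas} at the intermediate stages.

\section{Concluding Remarks}

Both tightness theorems of \cite{yyn} follow, with their original field sizes, from union bounds taken over one-dimensional subspaces. Theorem~\ref{thm:both} shows further that a classical code and a network code for error-free transmission can be matched by choosing only $n_s$ scalars.

We have treated existence and have not revisited the running times of the algorithms in \cite{yyn}. The multipliers in Theorem~\ref{thm:both} are not explicit. It would be useful to find explicit ones, and to know whether the Reed--Solomon structure can speed up decoding at the sink nodes.

\end{document}
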